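\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\mi}{mi}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\lele}{ll}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bB}{\mathfrak B}
\newcommand{\bD}{\mathfrak D}
\newcommand{\cC}{\mathscr C}
\newcommand{\cT}{\mathcal T}

\title{A Short Proof of the CSP Dichotomy\\ for Algebraic Powers of $(\Q;<)$ via Gluing}
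\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bodirsky, Jonsson, Martin, Mottet, and Semani\v{s}inov\'a that classifies the constraint satisfaction problems for first-order expansions of the $n$-fold algebraic power of $(\Q;<)$. The proof covers both the algebraic and the computational dichotomy. Like the original, it starts from the known case $n=1$. The step to arbitrary $n$ rests on one gluing property, which allows a tuple of a relation to be assembled from $n$ tuples that are each correct in one dimension. A pseudo weak near unanimity polymorphism and a polynomial-time algorithm follow directly from this property. The step needs neither structural Ramsey theory nor syntactic normal forms.
\end{abstract}

\noindent\textbf{Key words.} constraint satisfaction, algebraic products, temporal constraints, polymorphisms, equality propagation

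\smallskip
\noindent\textbf{MSC codes.} 06A05, 08A70, 68Q25

\section{Introduction}

We first recall the setting, then explain what is new and what is borrowed, and end the introduction with a guide to the remaining sections.

\subsection*{Background}

The constraint satisfaction problem (CSP) of a relational structure asks whether a given conjunction of atomic formulas is satisfiable in that structure. For finite structures, Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} showed that this problem is always in P or NP-complete. Bodirsky and K\'ara~\cite{BK} proved the same dichotomy for \emph{temporal} structures, whose relations are first-order definable in $(\Q;<)$.

Many formalisms for spatial reasoning work with several independent copies of the rational order. They are captured by the \emph{algebraic power}
\[
(\Q;<)^{(n)}=(\Q^n;<_1,=_1,\dots,<_n,=_n),
\]
in which $<_p$ and $=_p$ compare the $p$-th coordinates of two points. Bodirsky, Jonsson, Martin, Mottet, and Semani\v{s}inov\'a~\cite[Section~4.5]{BJMMS} classified the first-order expansions of this structure: the CSP is tractable if the polymorphisms satisfy the temporal tractability condition in each dimension separately, and it is hard otherwise. They deduced classifications for the Cardinal Direction Calculus and the Block Algebra.

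The difficult part of their theorem is the tractable case, because a relation may link different dimensions. The proof in~\cite{BJMMS} controls these links syntactically. It obtains canonical polymorphisms from extreme amenability, normalises formulas by a rewriting system whose termination has to be proved, separates clauses with the help of wreath products, and derives normal forms for the various combinations of polymorphisms. This is carried out for $n=2$ and then generalised. We know of no other proof. There are now uniform algorithms for temporal CSPs~\cite{Mottet,ZhukSingleton}, but their recent extension to several copies of $(\Q;<)$ by Bodirsky and Grzywaczyk~\cite{BG} relies on the normal forms of~\cite{BJMMS}.

\subsection*{Contributions}

We prove the full classification (Theorem~\ref{thm:main}) by working with tuples instead of formulas, for all $n$ at once. The central statement is Proposition~\ref{prop:glue}. In the tractable case, a tuple $s$ belongs to a relation $R$ as soon as, for every dimension $p$, some tuple of $R$ agrees with $s$ in dimension $p$ and satisfies the equalities that $s$ satisfies in certain distinguished dimensions. The required polymorphism is obtained from this in a few lines. So is the algorithm, which projects the constraints to each dimension and propagates forced equalities.

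We use three groups of published results, all of which are also used in~\cite{BJMMS}: the temporal classification (Theorem~\ref{thm:temporal}), the general hardness criterion of Barto, Opr\v{s}al, and Pinsker, and a general theorem of Barto et al.\ that serves only to show that the two cases are disjoint (the last two form Theorem~\ref{thm:general}). No result proved in~\cite{BJMMS} is assumed.

Several ideas come from earlier work. From~\cite{BJMMS} we take the use of operations dominated by one argument, the observation that the dominating argument can be changed in a single dimension, the special role of the dimensions that carry a lexicographic operation, and the choice of the polymorphism in Corollary~\ref{cor:pwnu}. In particular, Lemma~\ref{lem:switch} strengthens a statement about two dimensions in~\cite[Section~4.2]{BJMMS}. Lemma~\ref{lem:grid} is a known fact of lexicographic Ramsey theory (compare Fishburn and Graham~\cite{FG} and~\cite[Example~11.4.13]{Book}), for which we include a direct proof. Equality propagation is due to Nelson and Oppen~\cite{NO}; Bodirsky, Greiner, and Rydval~\cite{BGR} applied it to combinations of temporal CSPs with injective polymorphisms. What is new is the gluing property and its use in place of the syntactic analysis.

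\subsection*{Outline}

Section~\ref{sect:csp} fixes terminology and quotes the general results. Section~\ref{sect:products} decomposes polymorphisms into their components. Section~\ref{sect:powers} contains the gluing property, the algorithm, and the classification. Section~\ref{sect:conc} comments on the scope of the method.

\section{Constraint Satisfaction Problems}\label{sect:csp}

This section recalls standard notions; see~\cite{Book} for details.

\subsection{Basic Definitions}

We write $[n]=\{1,\dots,n\}$. All structures are relational and have a countable domain. A \emph{first-order expansion} of a structure adds relations that are first-order definable in it without parameters, and a \emph{reduct} drops relations. If $\bB$ has a finite signature, an instance of $\Csp(\bB)$ consists of a finite set $V$ of variables and finitely many \emph{constraints} $R(x_1,\dots,x_m)$, where $R$ is a relation of $\bB$ and $x_1,\dots,x_m\in V$. The question is whether there is a \emph{solution}, that is, a map $V\to B$ that satisfies all constraints. We write $K_3$ for $(\{0,1,2\};\neq)$.

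\subsection{Model Theory and Algebra}

A \emph{polymorphism} of $\bB$ is an operation on $B$ that, applied entrywise, preserves all relations of $\bB$. The unary polymorphisms are the \emph{endomorphisms}. The polymorphisms form a \emph{clone} $\Pol(\bB)$: they include the projections and are closed under composition. A clone is \emph{closed} if it contains every operation that agrees on each finite set with one of its members. A closed clone is the polymorphism clone of the structure formed by all relations that it preserves~\cite[Corollary~6.1.6]{Book}.

An arity-preserving map $\xi$ between clones is a \emph{clone homomorphism} if it preserves projections and composition. It is \emph{minor-preserving} if $\xi(f(\pi^1,\dots,\pi^k))=\xi(f)(\pi^1,\dots,\pi^k)$ whenever $\pi^1,\dots,\pi^k$ are projections of the same arity. It is \emph{uniformly continuous} if for every finite set $F$ there is a finite set $G$ such that the restriction of $f$ to $G$ always determines the restriction of $\xi(f)$ to $F$. A ternary $w\in\Pol(\bB)$ is a \emph{pseudo weak near unanimity (pwnu) polymorphism} if there are endomorphisms $e^1,e^2,e^3$ of $\bB$ with
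\begin{equation}\label{eq:pwnu}
e^1(w(y,x,x))=e^2(w(x,y,x))=e^3(w(x,x,y))\qquad\text{for all }x,y\in B.
\end{equation}

A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. It is a \emph{model-complete core} if every endomorphism agrees on each finite set with an automorphism.

\begin{theorem}\label{thm:general}
Let $\bB$ be a first-order expansion of a homogeneous structure with finite signature, and suppose that $\Pol(\bB)$ has a uniformly continuous minor-preserving map to $\Pol(K_3)$.
\begin{enumerate}
\item Some finite-signature reduct of $\bB$ has an NP-hard CSP \textup{\cite{BOP}}.
\item If $\bB$ is a model-complete core, then for some finite $F\subseteq B$ the stabiliser
\[
\{f\in\Pol(\bB)\mid f(c,\dots,c)=c\text{ for all }c\in F\}
\]
has a clone homomorphism to the clone of projections on $\{0,1\}$ \textup{\cite[Corollary~1.8]{BKOPP}}.
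\end{enumerate}
\end{theorem}

In~\cite{BKOPP} the hypothesis has the clone of projections in place of $\Pol(K_3)$. It follows from ours by the well-known fact that each polymorphism of $K_3$ is a permutation applied to one of its arguments. The next consequence is standard as well.

\begin{corollary}\label{cor:excl}
If $\bB$ is as in Theorem~\ref{thm:general} and is a model-complete core, then $\bB$ has no ternary pwnu polymorphism.
\end{corollary}

\begin{proof}
Take $F$ from Theorem~\ref{thm:general} and suppose that~\eqref{eq:pwnu} holds. Let $\hat w(x)=w(x,x,x)$. Choose automorphisms $\alpha$ and $\beta$ that agree on $F$ with $\hat w$ and with $e^1\hat w=e^2\hat w=e^3\hat w$, respectively. The operations $\alpha^{-1}w$ and $\beta^{-1}e^j\alpha$ lie in the stabiliser of $F$ and satisfy~\eqref{eq:pwnu}. So do their images under the clone homomorphism. But projections on $\{0,1\}$ cannot satisfy~\eqref{eq:pwnu}.
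\end{proof}

\section{Algebraic Products}\label{sect:products}

In this section we associate a temporal structure with each dimension. For the rest of the article, $\bD$ is a first-order expansion of $(\Q;<)^{(n)}$ and $\cC=\Pol(\bD)$.

The following notions apply to all maps into $\Q$. We use them for assignments, for operations, and for $m$-tuples, which we regard as maps on $[m]$.

\begin{definition}
Let $u,v\colon X\to\Q$. We say that $v$ \emph{refines} $u$ if $u(x)<u(y)$ implies $v(x)<v(y)$ for all $x,y\in X$. We write $u\sim v$ if each of the two maps refines the other, that is, if they induce the same weak linear order on $X$. The \emph{kernel} of $u$ is $\ker u=\{(x,y)\mid u(x)=u(y)\}$.
\end{definition}

Refinement is transitive. If $v$ refines $u$ and $\ker u\subseteq\ker v$, then $u\sim v$.

The components of a map $t\colon X\to\Q^n$ are denoted by $t_1,\dots,t_n\colon X\to\Q$. The group $\Aut(\Q;<)^n$ acts on $\bD$ by automorphisms, and every finite strictly increasing partial map on $\Q$ extends to an element of $\Aut(\Q;<)$. Hence $(\Q;<)^{(n)}$ is homogeneous, and for every relation $R$ of $\bD$,
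\begin{equation}\label{eq:orbit}
\text{if $t\in R$ and $s_p\sim t_p$ for all $p\in[n]$, then $s\in R$.}
\end{equation}

Every $f\in\cC$ preserves $=_p$ and $<_p$ for all $p$. It therefore acts in each dimension separately, and we may write $f=(f_1,\dots,f_n)$ with $f_p\in\Pol(\Q;<)$. The map $\theta_p\colon f\mapsto f_p$ is a uniformly continuous clone homomorphism, and we put $\cC_p=\theta_p(\cC)$. It also follows that the endomorphisms of $\bD$ are exactly the $n$-tuples of strictly increasing maps, and that $\bD$ is a model-complete core.

We need one routine compactness argument.

\begin{lemma}\label{lem:compact}
Let $P\subseteq[n]$, and let $g_p\colon\Q^k\to\Q$ for $p\in P$. Suppose that for every finite $A\subseteq\Q$ some $f\in\cC$ satisfies $f_p\sim g_p$ on $A^k$ for all $p\in P$. Then some $f\in\cC$ satisfies $f_p=g_p$ for all $p\in P$.
\end{lemma}

\begin{proof}
Take finite sets $A^1\subseteq A^2\subseteq\cdots$ with union $\Q$, and corresponding operations $f^1,f^2,\ldots\in\cC$. There are countably many triples $(q,a,b)\in[n]\times\Q^k\times\Q^k$. After passing to a diagonal subsequence, the truth value of $f^i_q(a)\leq f^i_q(b)$ is eventually constant in $i$ for each of them. For each $q$, the limit is a weak linear order on $\Q^k$. Since countable linear orders embed into $\Q$, it is induced by a map $f_q\colon\Q^k\to\Q$, and for $q\in P$ we can take $f_q=g_q$. On any finite set we have $f_q\sim f^i_q$ for all $q$ once $i$ is large. So $(f_1,\dots,f_n)\in\cC$ by~\eqref{eq:orbit}.
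\end{proof}

\begin{corollary}\label{cor:factor}
Let $\bD_p$ be the structure on $\Q$ with all relations preserved by $\cC_p$. Then $\bD_p$ is a first-order expansion of $(\Q;<)$ and $\Pol(\bD_p)=\cC_p$. Moreover, $g\sim g'\in\cC_p$ implies $g\in\cC_p$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:compact} for $P=\{p\}$ gives the last claim and shows that $\cC_p$ is closed. The clone $\cC_p$ preserves $<$ and contains $\Aut(\Q;<)$. So $<$ is a relation of $\bD_p$, and every relation of $\bD_p$ is a finite union of $\sim$-classes, each of which is definable in $(\Q;<)$.
\end{proof}

\section{Algebraic Powers of $(\Q;<)$}\label{sect:powers}

We now prove the classification. After quoting the case $n=1$ (Section~\ref{sect:temporal}), we construct polymorphisms that single out one dimension (Section~\ref{sect:pol}) and use them to glue tuples (Section~\ref{sect:glue}). This yields the algorithm (Section~\ref{sect:alg}) and the theorem (Section~\ref{sect:class}).

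\subsection{First-order Expansions of $(\Q;<)$}\label{sect:temporal}

Fix an operation $\lex\colon\Q^2\to\Q$ that induces the lexicographic order on $\Q^2$, with priority on the first argument. Fix also binary operations $\pp$ and $\lele$ on $\Q$ that place all pairs $(x,y)$ with $x\leq0$ strictly below all pairs with $x>0$ and satisfy
\begin{equation}\label{eq:halves}
\begin{aligned}
\pp(x,y)&\sim x, &\qquad \lele(x,y)&\sim\lex(x,y) &\qquad&\text{on the half-plane }x\leq0,\\
\pp(x,y)&\sim y, & \lele(x,y)&\sim\lex(y,x) &&\text{on the half-plane }x>0.
\end{aligned}
\end{equation}
The \emph{dual} of an operation $f$ on $\Q$ is $f^*(x_1,\dots,x_k)=-f(-x_1,\dots,-x_k)$. Note that $\lex^*\sim\lex$. Directly from the definitions (compare~\cite[Lemma~12.4.4]{Book}),
\begin{equation}\label{eq:ll}
\lele(x,y)\sim\lex(\pp(x,y),\lex(x,y)),\qquad
\lele^*(x,y)\sim\lex(\pp^*(x,y),\lex(x,y)).
\end{equation}

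Let $\cT$ consist of the ternary operations $\min_3$, $\mx_3$, $\mi_3$, $\lele_3$ of Bodirsky and Rydval~\cite{BR} and their duals. We use only the following facts about them. They constitute the classification of Bodirsky and K\'ara~\cite{BK}, in the form given by~\cite[Theorem~12.0.1]{Book} and~\cite[Proposition~7.27]{BR}.

\begin{theorem}\label{thm:temporal}
Let $\bB$ be a first-order expansion of $(\Q;<)$.
\begin{enumerate}
\item If $\Pol(\bB)\cap\cT\neq\emptyset$, then all finite-signature reducts of $\bB$ have a CSP in P. Otherwise, $\Pol(\bB)$ has a uniformly continuous minor-preserving map to $\Pol(K_3)$.
\item If $\Pol(\bB)$ contains $\min_3$, $\mx_3$, or $\mi_3$, then it contains $\pp$. It contains $\lele_3$ if and only if it contains $\lele$. The same holds for the duals.
\item Each member of $\cT$ is a pwnu polymorphism of $(\Q;<)$, and $\lele_3$ and its dual are injective.
\end{enumerate}
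\end{theorem}

The tractability condition for $\bD$ will be
\begin{equation}\label{eq:star}
\cC_p\cap\cT\neq\emptyset\quad\text{for every }p\in[n].\tag{$*$}
\end{equation}
By Corollary~\ref{cor:factor} and Theorem~\ref{thm:temporal}(2), it implies that every $\cC_p$ contains one of $\pp,\pp^*,\lele,\lele^*$.

\subsection{Polymorphisms}\label{sect:pol}

A binary operation $f$ on $\Q$ is \emph{dominated} by its first (second) argument if it refines the first (second) projection. In that case $f(u,v)$ refines $u$ (respectively $v$) for all $u,v\colon X\to\Q$.

\begin{definition}
The six \emph{elementary} operations send $(x,y)$ to
\[
x,\quad\lex(x,y),\quad\lex(x,-y),\qquad y,\quad\lex(y,x),\quad\lex(y,-x).
\]
A binary operation $f$ on $\Q$ \emph{exhibits} an elementary operation $b$ if for every $m$ there are $m$-element sets $X,Y\subseteq\Q$ such that $f\sim b$ on $X\times Y$.
\end{definition}

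The first three elementary operations are dominated by the first argument, and the last three by the second.

\begin{lemma}\label{lem:grid}
Every binary $f\in\Pol(\Q;<)$ exhibits an elementary operation.
\end{lemma}

\begin{proof}
As there are only six candidates for $b$, it suffices to find $b$, $X$, and $Y$ for a given $m$. All intervals below are open and non-empty. Say that an interval $J$ \emph{separates} a pair $x<x'$ if $f(x,y)<f(x',y')$ for all $y,y'\in J$.

\medskip\noindent
\textbf{Claim.} After possibly exchanging the arguments of $f$, there are a set $Z$ of $3m$ rationals and an interval $J$ that separates all pairs $x<x'$ from $Z$.

\smallskip\noindent
Suppose first that, for every pair $x<x'$, every interval has a subinterval that separates this pair. Then take any $Z$, and shrink an interval once for each pair from $Z$. Otherwise, fix $x<x'$ and an interval $K$ none of whose subintervals separates them. For any $v<v'$ in $K$ there are then $y,y'\in(v,v')$ with $f(x',y')\leq f(x,y)$. Since $f$ preserves $<$,
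\[
f(u,v)<f(x',y')\leq f(x,y)<f(u',v')\qquad\text{for all }u,u'\in(x,x').
\]
So the claim holds with exchanged arguments, for $J=(x,x')$ and any $Z\subseteq K$ of size $3m$.\hfill$\diamond$

\medskip
Start with a strictly increasing sequence in $J$ and apply the monotone subsequence theorem once for each $x\in Z$. This gives an infinite $Y\subseteq J$ on which each map $y\mapsto f(x,y)$ with $x\in Z$ is constant, strictly increasing, or strictly decreasing. The same alternative holds for all $x$ in some $m$-element set $X\subseteq Z$. On $X\times Y$, the operation $f$ is then equivalent to $x$, to $\lex(x,y)$, or to $\lex(x,-y)$, respectively.
\end{proof}

\begin{lemma}\label{lem:elementary}
If $f\in\cC$ is binary and $f_q$ exhibits $b_q$ for every $q\in[n]$, then $(b_1,\dots,b_n)\in\cC$.
\end{lemma}

\begin{proof}
Let $A\subseteq\Q$ be finite. For each $q$ choose $\alpha_q,\beta_q\in\Aut(\Q;<)$ such that $f_q\sim b_q$ on $\alpha_q(A)\times\beta_q(A)$. Let $\alpha$ and $\beta$ be the automorphisms of $\bD$ with these components. Then $f(\alpha(x),\beta(y))$ belongs to $\cC$, and on $A^2$ its $q$-th component is equivalent to $b_q(\alpha_q(x),\beta_q(y))\sim b_q(x,y)$. Now apply Lemma~\ref{lem:compact} with $P=[n]$.
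\end{proof}

The distinguished dimensions mentioned in the introduction are those in
\[
S=\{q\in[n]\mid\lex\in\cC_q\}.
\]
If $q\notin S$, then the only elementary operations in $\cC_q$ are the projections. Indeed, $\cC_q$ is closed under $\sim$ and under exchanging arguments, and $b(x,y)=\lex(x,-y)$ satisfies $b(x,b(x,y))\sim\lex(x,y)$.

\begin{lemma}\label{lem:switch}
Assume~\eqref{eq:star}. For every $p\in[n]$ there is a binary $h\in\cC$ such that $h_p$ is dominated by the second argument, $h_q$ is dominated by the first argument for all $q\neq p$, and $h_q$ is a projection for all $q\in[n]\setminus S$.
\end{lemma}

\begin{proof}
Choose $f\in\cC$ with $f_p\in\{\pp,\pp^*,\lele,\lele^*\}$. By~\eqref{eq:halves} and its dual, $f_p$ exhibits two elementary operations, one dominated by the first argument and one by the second. Every other component of $f$ exhibits some elementary operation by Lemma~\ref{lem:grid}. Hence Lemma~\ref{lem:elementary} gives $g,g'\in\cC$ with elementary components such that $g_p$ is dominated by the first argument, $g'_p$ is dominated by the second, and $g_q=g'_q$ for $q\neq p$. Put
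\[
h(x,y)=g\bigl(g'(x,y),\,g'(y,x)\bigr).
\]
Then $h_p$ refines $g'_p(x,y)$, which refines $y$. Let $q\neq p$. If $g_q$ is dominated by the first argument, then $h_q$ refines $g_q(x,y)$, which refines $x$. Otherwise $h_q$ refines $g_q(y,x)$, which again refines $x$. Finally, if $q\notin S$, then $g_q$ and $g'_q$ are projections, and so is $h_q$.
\end{proof}

\subsection{Gluing Tuples}\label{sect:glue}

The next proposition shows that the dimensions interact only through equalities in the dimensions from $S$.

\begin{proposition}[Gluing]\label{prop:glue}
Assume~\eqref{eq:star}. Let $R$ be an $m$-ary relation of $\bD$ and let $s\in(\Q^n)^m$. Suppose that for every $p\in[n]$ there is a tuple $t^p\in R$ such that
\[
t^p_p\sim s_p\qquad\text{and}\qquad\ker s_q\subseteq\ker t^p_q\quad\text{for all }q\in S.
\]
Then $s\in R$.
\end{proposition}

\begin{proof}
Let $h^p$ be the polymorphism that Lemma~\ref{lem:switch} provides for $p$. Define tuples in $R$ by
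\[
r^1=t^1,\qquad r^p=h^p(r^{p-1},t^p)\quad\text{for }p=2,\dots,n,
\]
and let $r=r^n$. By~\eqref{eq:orbit}, it suffices to show that $r_q\sim s_q$ for every $q\in[n]$.

The tuple $r^q_q$ refines $t^q_q$, and $r^p_q$ refines $r^{p-1}_q$ for all $p>q$. Hence $r_q$ refines $s_q$. If $q\notin S$, then all $h^p_q$ are projections, so these refinements are equalities and $r_q=t^q_q\sim s_q$. If $q\in S$, then $\ker s_q\subseteq\ker r_q$, because $r_q$ is computed entrywise from $t^1_q,\dots,t^n_q$. So $r_q\sim s_q$ in this case too.
\end{proof}

\begin{example}
The condition on kernels cannot be dropped. The relation defined by $x\neq_1y\vee x<_2y$ over $(\Q;<)^{(2)}$ is preserved by $(\lele,\lele)$. In each of the two dimensions its tuples realise every pair of rationals, but it contains no tuple $(a,a)$.
\end{example}

\begin{corollary}\label{cor:pwnu}
If~\eqref{eq:star} holds, then $\bD$ has a ternary pwnu polymorphism.
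\end{corollary}

\begin{proof}
For $q\in S$, the clone $\cC_q$ contains $\lele$ or $\lele^*$ by~\eqref{eq:ll}, and hence $\lele_3$ or its dual. So we can choose $w_p\in\cC_p\cap\cT$ for all $p\in[n]$ in such a way that $w_q$ is injective for $q\in S$. Let $w=(w_1,\dots,w_n)$, and choose $f^p\in\cC$ with $f^p_p=w_p$.

Let $a,b,c$ be tuples in a relation $R$ of $\bD$. Put $s=w(a,b,c)$ and $t^p=f^p(a,b,c)\in R$. Then $t^p_p=s_p$, and for $q\in S$ injectivity gives
\[
\ker s_q=\ker a_q\cap\ker b_q\cap\ker c_q\subseteq\ker t^p_q.
\]
Thus $s\in R$ by Proposition~\ref{prop:glue}, which proves $w\in\cC$. By Theorem~\ref{thm:temporal}(3), each $w_p$ satisfies~\eqref{eq:pwnu} with strictly increasing maps $e^1_p,e^2_p,e^3_p$. Hence $w$ satisfies~\eqref{eq:pwnu} with the endomorphisms $e^j=(e^j_1,\dots,e^j_n)$ of $\bD$.
\end{proof}

\subsection{Polynomial-time Algorithm}\label{sect:alg}

Suppose that $\bD$ has a finite signature, and let $I$ be an instance of $\Csp(\bD)$ with variable set $V$. The algorithm maintains a tuple $E=(E_1,\dots,E_n)$, where $E_q\subseteq V^2$ records the equalities that have been derived in dimension $q$. For a constraint $C=R(x_1,\dots,x_m)$ of $I$, let
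\[
R_{C,E}=\{t\in R\mid t_q(i)=t_q(j)\text{ whenever }q\in[n]\text{ and }(x_i,x_j)\in E_q\}.
\]
Let $I_p(E)$ be the instance over $\Q$ with variable set $V$ in which each such $C$ is replaced by the constraint
\begin{equation}\label{eq:proj}
(x_1,\dots,x_m)\in\{t_p\mid t\in R_{C,E}\}.
\end{equation}

\begin{algorithm}[ht]
\caption{Project-and-Propagate}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} an instance $I$ of $\Csp(\bD)$ with variable set $V$
\State $E_p\gets\{(x,x)\mid x\in V\}$ for all $p\in[n]$
\While{there are $p\in[n]$ and $(x,y)\in V^2\setminus E_p$ such that $I_p(E)$ implies $x=y$}
  \State add $(x,y)$ to $E_p$
\EndWhile
\State \textbf{accept} if $I_1(E),\dots,I_n(E)$ are all satisfiable, and \textbf{reject} otherwise
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:alg}
If $\bD$ has a finite signature and~\eqref{eq:star} holds, then Algorithm~\ref{alg} solves $\Csp(\bD)$ in polynomial time.
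\end{proposition}

\begin{proof}
\emph{Running time.} The relation $R_{C,E}$ is preserved by $\cC$, so the relation in~\eqref{eq:proj} is preserved by $\cC_p$. For fixed $p$ it is determined by $R$ and a subset of $[n]\times[m]^2$. So only finitely many relations occur over all inputs, and they can be read from a fixed table. Together with $<$, they form a finite-signature reduct of $\bD_p$, whose CSP is in P by Corollary~\ref{cor:factor} and Theorem~\ref{thm:temporal}(1). The instance $I_p(E)$ implies $x=y$ if and only if both $I_p(E)\wedge x<y$ and $I_p(E)\wedge y<x$ are unsatisfiable. Hence all tests take polynomial time, and the loop is executed at most $n|V|^2$ times.

\smallskip\noindent
\emph{Satisfiable instances are accepted.} Let $s\colon V\to\Q^n$ be a solution of $I$. Initially $E_q\subseteq\ker s_q$ for all $q$. As long as this holds, each $s_p$ solves $I_p(E)$, so any pair added to $E_p$ lies in $\ker s_p$. The inclusions therefore hold throughout, and the algorithm accepts.

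\smallskip\noindent
\emph{Accepted instances are satisfiable.} Let $E$ have its final value. For each $p$, choose a solution $s_p$ of $I_p(E)$ whose kernel is minimal under inclusion. We claim that $\ker s_q\subseteq E_q$ for $q\in S$. Suppose that $(x,y)\in\ker s_q\setminus E_q$. Since the loop has ended, $I_q(E)$ has a solution $u$ with $u(x)\neq u(y)$. As $\lex\in\cC_q$, the map $\lex(s_q,u)$ is also a solution. Its kernel $\ker s_q\cap\ker u$ is strictly smaller than $\ker s_q$, a contradiction.

Let $s=(s_1,\dots,s_n)\colon V\to\Q^n$ and let $C=R(x_1,\dots,x_m)$ be a constraint of $I$. By~\eqref{eq:proj}, for each $p$ there is $t^p\in R_{C,E}$ with $t^p_p=(s_p(x_1),\dots,s_p(x_m))$. If $q\in S$ and $s_q(x_i)=s_q(x_j)$, then $(x_i,x_j)\in E_q$ by the claim, so $t^p_q(i)=t^p_q(j)$. Proposition~\ref{prop:glue} gives $(s(x_1),\dots,s(x_m))\in R$. Thus $s$ solves $I$.
\end{proof}

\subsection{Classification Result}\label{sect:class}

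It remains to put the pieces together. The following is the main theorem of~\cite{BJMMS}.

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every first-order expansion $\bD$ of $(\Q;<)^{(n)}$, exactly one of the following holds.
\begin{enumerate}
\item For every $p\in[n]$, the clone $\theta_p(\Pol(\bD))$ contains $\min_3$, $\mx_3$, $\mi_3$, $\lele_3$, or the dual of one of them. Then $\bD$ has a pwnu polymorphism, and $\Csp(\bD)$ is in P if the signature of $\bD$ is finite.
\item There is a uniformly continuous minor-preserving map from $\Pol(\bD)$ to $\Pol(K_3)$. Then some finite-signature reduct of $\bD$ has an NP-complete CSP.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in the first case is~\eqref{eq:star}, and its two consequences are Corollary~\ref{cor:pwnu} and Proposition~\ref{prop:alg}. Since $(\Q;<)^{(n)}$ is homogeneous and $\bD$ is a model-complete core, the pwnu polymorphism rules out the second case by Corollary~\ref{cor:excl}.

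If~\eqref{eq:star} fails for some $p$, then $\cC_p=\Pol(\bD_p)$ has a uniformly continuous minor-preserving map to $\Pol(K_3)$ by Theorem~\ref{thm:temporal}(1). Composing it with $\theta_p$ shows that the second case applies. In that case, some finite-signature reduct of $\bD$ has an NP-hard CSP by Theorem~\ref{thm:general}(1). This CSP is in NP, since by~\eqref{eq:orbit} it suffices to guess $n$ weak linear orders on the variables.
\end{proof}

\subsection{Syntactic Normal Forms}

The proof is complete at this point. We add that the basic clause structure found in~\cite[Sections~4.5 and~4.6]{BJMMS} can be read off from the gluing property. An \emph{Ord-Horn clause} is a disjunction of disequalities and at most one further literal $x<y$, $x\leq y$, or $x=y$.

\begin{corollary}
Assume~\eqref{eq:star}. Every relation $R$ of $\bD$ is defined by a conjunction of clauses, each consisting of literals $x_i\neq_qx_j$ with $q\in S$ and of literals about a single dimension. If $R$ is binary, then, as a relation of arity $2n$ over $\Q$, it is defined by a conjunction of Ord-Horn clauses.
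\end{corollary}

\begin{proof}
For every $s\notin R$, the hypothesis of Proposition~\ref{prop:glue} fails for some $p$. Let $\tau$ be the conjunction of all formulas $x_i<_px_j$ and $x_i=_px_j$ that hold for $s$. The clause
\[
\neg\tau\ \vee\ \bigvee_{q\in S}\ \bigvee_{(i,j)\in\ker s_q}x_i\neq_qx_j
\]
holds on $R$ and fails at $s$. There are finitely many such clauses, and their conjunction defines $R$. If $R$ is binary, then $\neg\tau$ is equivalent to $x_1\leq_px_2$, to $x_2\leq_px_1$, or to $x_1\neq_px_2$.
\end{proof}

\section{Conclusions and Open Problems}\label{sect:conc}

We have derived the classification for $(\Q;<)^{(n)}$ from the temporal classification by means of one gluing property. The proof of this property uses~\eqref{eq:star} only to find one of $\pp,\pp^*,\lele,\lele^*$ in each $\cC_p$. Under this weaker assumption, Algorithm~\ref{alg} is still a polynomial-time Turing reduction from $\Csp(\bD)$ to the CSPs of finite-signature reducts of $\bD_1,\dots,\bD_n$.

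Two questions raised in~\cite{BJMMS} are not addressed here. The first concerns arbitrary first-order reducts of $(\Q;<)^{(n)}$, whose polymorphisms need not act in each dimension separately. The second concerns algebraic powers of other structures, such as the random partial order. For the latter, the present proof suggests looking for an analogue of Lemma~\ref{lem:switch}, which might make normal forms for the factors unnecessary.

\end{document}
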